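\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A short proof of existence and finite time blowup for the fractional Schr\"odinger equation with Hartree type nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cho, Hajaiej, Hwang and Ozawa proved that radial solutions of negative energy of
$$
i\partial_tu=(m^2-\Delta)^{\frac\alpha2}u-\Big(\frac{\psi}{|\cdot|^{\alpha}}*|u|^2\Big)u,\qquad 1<\alpha<2,\quad n\ge4,
$$
blow up in finite time. We give an elementary proof, with the same bound for the lifespan and with a constant independent of $m$. The commutator in the virial identity is dominated pointwise by the kernel of Hardy's inequality, so no Calder\'on--Zygmund theory is needed. Local and global existence in $H^s$, and the propagation of moments, follow from one trilinear estimate, which is proved by the Cauchy--Schwarz inequality.
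\end{abstract}

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{eq}
i\partial_tu=D_m^\alpha u+F(u)\ \ \text{in }\R^{1+n},\qquad u(0)=\varphi,
\end{equation}
where $D_m=(m^2-\Delta)^{1/2}$ and
$$
F(u)=\lambda(\Phi*|u|^2)u,\qquad \Phi(x)=\psi(x)|x|^{-\gamma}.
$$
Throughout, $m\ge0$, $1<\alpha<2$, $0<\gamma<n$, $\lambda=\pm1$ and $0\le\psi\in L^\infty$. The massless equation comes from fractional quantum mechanics \cite{Las}, and the limiting case $\alpha=1$ contains the boson star equation \cite{Len}. For $m=0$ and constant $\psi$, the scaling of the equation preserves the $L^2$ norm exactly when $\gamma=\alpha$. This case is called mass critical.

With $U(t)=e^{-itD_m^\alpha}$, a solution always means a solution of
\begin{equation}\label{int}
u(t)=U(t)\varphi-i\int_0^tU(t-t')F(u(t'))\,dt'.
\end{equation}
The conserved quantities are the mass $\|u\|_{L^2}^2$ and, for even $\psi$, the energy
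$$
E(u)=K(u)+V(u),\qquad K(u)=\tfrac12\|D_m^{\alpha/2}u\|_{L^2}^2,\qquad V(u)=\tfrac14\langle u,F(u)\rangle .
$$

Cho, Hajaiej, Hwang and Ozawa \cite{CHHO} developed an existence theory for \eqref{eq} and proved finite time blowup in the focusing mass critical case. They do not single out one theorem. We take the blowup theorem \cite[Theorem 7.1]{CHHO} as the main one, and prove it in full as Theorem \ref{blow}, under somewhat weaker hypotheses. We also give short proofs for the $H^s$ existence theory of \cite[Sections 3 and 4]{CHHO}. The separate existence results for radial or angularly regular data in \cite[Sections 5 and 6]{CHHO} are not treated. No result of \cite{CHHO} is used in our proofs, and its numbering is that of the arXiv version.

The blowup theorem rests on the inequality
\begin{equation}\label{parabola}
0\le\langle u(t),Mu(t)\rangle\le2\alpha^2E(\varphi)t^2+2\alpha\big(\langle\varphi,A\varphi\rangle+C\|\varphi\|_{L^2}^4\big)t+\langle\varphi,M\varphi\rangle,
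\end{equation}
where $A=-\frac i2(\nabla\cdot x+x\cdot\nabla)$ and $M=x\cdot D_m^{2-\alpha}x$. This version of Glassey's argument \cite{Gl} is due to Fr\"ohlich and Lenzmann \cite{FL} for $\alpha=1$, $n=3$. Cho, Hwang, Kwon and Lee \cite{CHKL} extended it to other orders for $m=0$, and \cite{CHHO} to $m>0$. We keep this scheme. Its difficulty lies in the commutator of $M$ with the potential $W=\Phi*|u|^2$, and in showing that the moments of $u$ stay finite.

In \cite{CHKL,CHHO} the commutator is reduced to $[D_m^{2-\alpha},|x|^2W]$ and two remainders. The H\"older seminorm of $|x|^2W$ gives only the bound $|x-y|^{-n}$ for the kernel, so a $T(1)$ theorem is applied, together with the Stein--Weiss inequality and, for $m>0$, a rescaling. The moments are handled by regularized weights and kernel estimates for Bessel potentials. We know of no other proof; the later paper \cite{CHS} quotes the same commutator estimate. For power nonlinearities there are localized virial methods \cite{BHL,ND}. They need no moment condition, but they are considerably longer and do not give \eqref{parabola}.

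Our observation is that $M$ should not be split. The kernel of $[W,M]$ contains the factor $(x\cdot y)(W(x)-W(y))$, and for radial $u$
\begin{equation}\label{key}
|x||y|\,|W(x)-W(y)|\lesssim\|u\|_{L^2}^2\,|x|^{1-\alpha}|x-y|\qquad(0<|x|\le|y|).
\end{equation}
After this the integral converges absolutely, and the required bound is Hardy's inequality. The parameter $m$ enters only through a factor $e^{-\tau m^2}\le1$. For the moments, we solve \eqref{int} directly in a weighted space.

Section 2 contains the trilinear estimate, which replaces the fractional Leibniz rule. Section 3 derives local and global existence from it. Section 4 lowers the regularity by means of Strichartz estimates and is not needed afterwards. Section 5 proves the blowup theorem, using only Section 2 and Proposition \ref{local}.

We end with some notation. We write $\langle f,g\rangle=\int\bar fg\,dx$, summing over components for vector valued functions, and $p=-i\nabla$, $H^s_r=(1-\Delta)^{-s/2}L^r$. The relation $a\lesssim b$ means $a\le Cb$. Constants may depend on $n$, $\psi$ and the exponents. Outside Section 4 they do not depend on $m$.

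\section{Hardy type estimates}

For $0<\beta<n/2$ we have the classical inequality \cite{SW}
\begin{equation}\label{hardy}
\iint\frac{|f(x)||g(y)|}{|x|^{\beta}|x-y|^{n-\beta}}\,dx\,dy\lesssim\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
It follows from Schur's test with the function $|x|^{-n/2}$: the two integrals in the test converge, and by scaling they are multiples of that function. Since $|\nabla|^{-\beta}$ has the kernel $c|x|^{\beta-n}$, \eqref{hardy} is equivalent to Hardy's inequality $\||x|^{-\beta}f\|_{L^2}\lesssim\|f\|_{\dot H^\beta}$. In particular,
\begin{equation}\label{star}
\|f\|_*:=\sup_x\Big(\int\frac{|f(y)|^2}{|x-y|^{\gamma}}\,dy\Big)^{1/2}\lesssim\|f\|_{\dot H^{\gamma/2}}.
\end{equation}
Put $N(f_1,f_2,f_3)=(\Phi*(\bar f_1f_2))f_3$, so that $F(u)=\lambda N(u,u,u)$.

\begin{lemma}\label{tri}
For every $s\ge0$,
$$
\|N(f_1,f_2,f_3)\|_{H^s}\lesssim\sum_{j=1}^3\|f_j\|_{H^s}\prod_{i\ne j}\|f_i\|_*.
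$$
For $s=0$, any one of the three terms suffices.
\end{lemma}

\begin{proof}
Let $s=0$. The Cauchy--Schwarz inequality gives
$$
|N(f_1,f_2,f_3)(x)|^2\lesssim\|f_2\|_*^2\,|f_3(x)|^2\int\frac{|f_1(y)|^2}{|x-y|^\gamma}\,dy .
$$
Integrate in $x$ and $y$. Doing the $y$ integral first gives the term $j=3$, and doing the $x$ integral first gives $j=1$. The term $j=2$ follows by symmetry.

Let $s>0$. Take $\chi\in C_c^\infty(\{|\xi|<1\})$ with $0\le\chi\le1$ and $\chi=1$ for $|\xi|\le\frac12$, and let $P$ be the Fourier multiplier $\chi(\xi/R)$. The norm $\|\cdot\|_*$ is translation invariant, so $\|Pf\|_*\lesssim\|f\|_*$ uniformly in $R>0$. The function $N(Pf_1,Pf_2,Pf_3)$ has Fourier support in $|\xi|\le3R$. Its difference from $h=N(f_1,f_2,f_3)$ is a sum of three terms, each having one argument $(1-P)f_j$. The case $s=0$ therefore yields
$$
\int_{|\xi|>3R}|\widehat h|^2\,d\xi\lesssim\sum_{j=1}^3\Big(\prod_{i\ne j}\|f_i\|_*^2\Big)\int_{|\xi|>R/2}|\widehat f_j|^2\,d\xi .
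$$
Multiplying by $R^{2s-1}$ and integrating over $R>0$ gives the estimate in $\dot H^s$. Together with the case $s=0$, this proves the lemma.
\end{proof}

\section{Existence I}

We use the contraction principle in its standard form \cite{Seg}. Suppose that $U(t)$ is a strongly continuous group on a Banach space $X$ and that $N:X^3\to X$ is bounded. Then for $\varphi\in X$, \eqref{int} has a unique maximal solution $u\in C([0,T^*);X)$, and $U(-t)u(t)$ is $C^1$ in $X$. If $T^*<\infty$, then $\|u(t)\|_X\to\infty$ as $t\nearrow T^*$. The time $T^*$ is lower semicontinuous in $\varphi$, and $u$ depends continuously on $\varphi$ on compact subintervals of $[0,T^*)$. If $U(t)$ is isometric, then $\|u(t)\|_X\le2\|\varphi\|_X$ for $t\le c\|\varphi\|_X^{-2}$, where $c$ depends only on the norm of $N$.

The first result contains \cite[Proposition 3.1]{CHHO}. Statements of this type go back to \cite{Len,CO}.

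\begin{proposition}\label{local}
Let $\varphi\in H^s$ with $s\ge\gamma/2$. Then \eqref{int} has a unique maximal solution $u\in C([0,T^*);H^s)$. It satisfies $\|u(t)\|_{H^s}\le2\|\varphi\|_{H^s}$ for $t\le c\|\varphi\|_{H^s}^{-2}$, and
\begin{equation}\label{gron}
\|u(t)\|_{H^s}\le\|\varphi\|_{H^s}\exp\Big(C\int_0^t\|u(t')\|_*^2\,dt'\Big).
\end{equation}
The time $T^*$ does not depend on $s$, and if it is finite then $\lim_{t\nearrow T^*}\|u(t)\|_{H^{\gamma/2}}=\infty$. The mass is conserved. So is the energy, if $\psi$ is even and $s\ge\alpha/2$.
\end{proposition}

\begin{proof}
By Lemma \ref{tri} and \eqref{star}, we may take $X=H^s$. The lemma also gives $\|F(u)\|_{H^s}\lesssim\|u\|_*^2\|u\|_{H^s}$, and Gronwall's inequality yields \eqref{gron}. Hence the $H^s$ solution lives as long as the $H^{\gamma/2}$ solution.

Next, $\frac d{dt}\|U(-t)u\|_{L^2}^2=2\re\langle u,-iF(u)\rangle=0$. If $\psi$ is even and $s\ge\alpha$, then $u$ is $C^1$ in $L^2$ and
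$$
\tfrac d{dt}E(u)=\re\langle D_m^\alpha u+F(u),\partial_tu\rangle=\re\langle i\partial_tu,\partial_tu\rangle=0.
$$
If $\alpha/2\le s<\alpha$, approximate $\varphi$ in $H^s$ by data in $H^\alpha$ and use the continuity of $E$ on $H^s$.
\end{proof}

We turn to \cite[Theorems 3.3 and 3.4]{CHHO}. Their proofs use a finite conserved energy, so we assume explicitly that $\psi$ is even and $\varphi\in H^{\alpha/2}$. For $\alpha<n$, let $\mathcal N>0$ be the largest number such that
$$
\mathcal N\iint\frac{|f(x)|^2|f(y)|^2}{|x-y|^\alpha}\,dx\,dy\le2\|f\|_{\dot H^{\alpha/2}}^2\|f\|_{L^2}^2\qquad\text{for all }f\in H^{\alpha/2}.
$$
This is the number written in \cite[(3.7)]{CHHO} as the mass $\|Q\|_{L^2}^2$ of a ground state.

\begin{theorem}\label{global}
Let $\psi$ be even, $\gamma\le\alpha$, $s\ge\gamma/2$ and $\varphi\in H^s\cap H^{\alpha/2}$. Assume that
\begin{enumerate}
\item[(a)] $\lambda=1$, or
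\item[(b)] $\|\varphi\|_{L^2}$ is sufficiently small, or
\item[(c)] $\gamma=\alpha$ and $\theta:=\|\psi\|_{L^\infty}\|\varphi\|_{L^2}^2/\mathcal N<1$.
\end{enumerate}
Then $T^*=\infty$ and $\|u(t)\|_{H^s}\le\|\varphi\|_{H^s}e^{C(|E(\varphi)|+\|\varphi\|_{L^2}^2)t}$. In case {\rm(c)}, $C$ depends also on $\theta$.
\end{theorem}

\begin{proof}
By \eqref{star}, $\|u\|_*^2\lesssim K(u)+\|\varphi\|_{L^2}^2$. In case (a), $V(u)\ge0$. In case (b),
$$
|V(u)|\le C\|\varphi\|_{L^2}^2\|u\|_*^2\le\tfrac12\big(K(u)+\|\varphi\|_{L^2}^2\big).
$$
In case (c), $|V(u)|\le\theta K(u)$. In each case the conservation of energy gives $\|u\|_*^2\lesssim|E(\varphi)|+\|\varphi\|_{L^2}^2$, and \eqref{gron} applies.
\end{proof}

\section{Existence II: via Strichartz estimates}

In this section we fix
\begin{gather*}
0<\delta\le2,\qquad\delta<\gamma,\qquad s>\frac\gamma2-\frac{\delta\alpha}4,\\
q=\frac4\delta,\qquad r=\frac{2n}{n-\delta},\qquad\sigma=\frac{\delta(2-\alpha)}4 .
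\end{gather*}
We use the linear estimate $\|U(t)f\|_{L^q(\R;L^r)}\lesssim\|D_m^\sigma f\|_{L^2}$ of \cite{COX}. Let
$$
Y_T=C_b([0,T);H^s)\cap L^q(0,T;H_r^{s-\sigma}).
$$

\begin{theorem}\label{stri}
Let $\varphi\in H^s$.
\begin{enumerate}
\item[(1)] If $\delta<2$, there is a unique solution in $Y_T$ for some $T>0$ depending on $\|\varphi\|_{H^s}$.
\item[(2)] If $\delta=2$ and $\|\varphi\|_{H^s}$ is small, there is a unique solution in $Y_\infty$, and $U(-t)u(t)$ converges in $H^s$ as $t\to\infty$.
\item[(3)] Let $\psi$ be even, $\gamma<2\alpha$, $s=\alpha/2$ and $\delta<2$. The solution in {\rm(1)} is global if $\lambda=1$. It is also global if $\lambda=-1$, $\gamma>\alpha$ and $K(\varphi)^{\gamma-\alpha}\|\varphi\|_{L^2}^{4\alpha-2\gamma}$ is small.
\end{enumerate}
\end{theorem}

In (3), every $\delta$ close enough to $\min(\gamma,2)$ is allowed. The theorem contains Proposition 4.1 and Theorem 4.5 of \cite{CHHO} and, for even $\psi$, Theorems 4.3 and 4.4. The one difference is that Theorem 4.4 there asks for small $\|\varphi\|_{\dot H^{\alpha/2}}$. For $m=0$ and given mass this is our condition. For $m>0$ we ask for small $K(\varphi)$, which is what the proof there uses.

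\begin{proof}
Split the integral in \eqref{star} at $|x-y|=1$. Since $s-\sigma>(\gamma-\delta)/2>0$, the H\"older and Sobolev inequalities give, for small $\varepsilon>0$,
$$
\|f\|_*\lesssim\|f\|_{L^{2n/(n-\gamma-\varepsilon)}}+\|f\|_{L^r}\lesssim\|f\|_{H_r^{s-\sigma}}.
$$
The linear estimate, Minkowski's inequality and Lemma \ref{tri} now show that $\|U(t)\varphi\|_{Y_T}\lesssim\|\varphi\|_{H^s}$ and
$$
\Big\|\int_0^tU(t-t')N(u_1,u_2,u_3)\,dt'\Big\|_{Y_T}\lesssim\|N(u_1,u_2,u_3)\|_{L^1(0,T;H^s)}\lesssim T^{1-\delta/2}\prod_{j=1}^3\|u_j\|_{Y_T}.
$$
For $\delta=2$ the power of $T$ is absent, and $T=\infty$ is allowed. The contraction principle gives existence in (1) and (2), with Lipschitz dependence on the data. In (2), $U(-t)u(t)$ converges because $F(u)\in L^1(0,\infty;H^s)$. Uniqueness holds among all solutions continuous in $L^2$ with $\int\|u\|_*^2\,dt<\infty$, by Gronwall's inequality and
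$$
\|F(u)-F(v)\|_{L^2}\lesssim(\|u\|_*^2+\|v\|_*^2)\|u-v\|_{L^2}.
$$

For (3), the Hardy--Littlewood--Sobolev and Sobolev inequalities give
$$
|V(f)|\lesssim\|f\|_{L^{4n/(2n-\gamma)}}^4\lesssim\|f\|_{L^2}^{4-2\gamma/\alpha}K(f)^{\gamma/\alpha},
$$
and they show that $E$ is continuous on $H^{\alpha/2}$. For smooth data, uniqueness and \eqref{gron} identify the solution in $Y_T$ with that of Proposition \ref{local}. By approximation, mass and energy are conserved for all data in $H^{\alpha/2}$. If $\lambda=1$, then $K(u)\le E(\varphi)$. If $\lambda=-1$, then
$$
K(u)\le K(\varphi)+C\|\varphi\|_{L^2}^{4-2\gamma/\alpha}K(u)^{\gamma/\alpha},
$$
and the smallness assumption gives $K(u)\le2K(\varphi)$ by continuity in time. In both cases $\|u(t)\|_{H^{\alpha/2}}$ is bounded, so (1) can be iterated.
\end{proof}

\section{Finite time blowup}

From now on $\gamma=\alpha$ and $\lambda=-1$. The following is the main theorem.

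\begin{theorem}\label{blow}
Let $n\ge4$, $1<\alpha<2$ and $m\ge0$. Let $\psi$ be radial and $C^1$ away from the origin, with $\psi'(\rho)\le0$ and $|\psi'(\rho)|\lesssim1/\rho$. Let $\varphi\in H^\alpha$ be radial, with $x\varphi,\,|x|\nabla\varphi\in L^2$ and $E(\varphi)<0$. Then \eqref{parabola} holds on $[0,T^*)$, with $C=C(n,\alpha,\psi)$ independent of $m$. Consequently $T^*\le r_m$, where $r_m$ is the positive root of the right side of \eqref{parabola}, and
$$
\lim_{t\nearrow T^*}\|u(t)\|_{H^{\alpha/2}}=\infty.
$$
\end{theorem}

Theorem 7.1 of \cite{CHHO} is the case of $m>0$, smooth $\psi$ and $\varphi\in H^3$. By Proposition \ref{local}, the maximal time in $H^3$ is the same $T^*$.

\subsection{Proof of Theorem \ref{blow}}

The solution is radial, by uniqueness. Set
$$
W=\Phi*|u|^2,\qquad w=xu,\qquad B=\alpha D_m^{\alpha-2}p .
$$
The hypotheses on $\psi$ give
\begin{equation}\label{Phi}
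|\nabla\Phi(x)|\lesssim|x|^{-\alpha-1},\qquad x\cdot\nabla\Phi\le-\alpha\Phi .
\end{equation}
Since $u(t)\in H^\alpha$ and $\alpha+1<n$, Hardy's inequality shows that $W$ and $|\nabla\Phi|*|u|^2$ are bounded. Thus $W$ is Lipschitz, and $\nabla W=(\nabla\Phi)*|u|^2$.

Proposition \ref{moment} below states that $U(-t)u$ and $U(-t)w$ are $C^1$ in $H^1$, with
\begin{equation}\label{deriv}
\tfrac d{dt}U(-t)u=U(-t)(iWu),\qquad\tfrac d{dt}U(-t)w=U(-t)(iWw+Bu).
\end{equation}
The quantities
$$
\langle u,Au\rangle=\re\langle w,pu\rangle,\qquad\langle u,Mu\rangle=\langle w,D_m^{2-\alpha}w\rangle\ge0
$$
are continuous forms in $u,w\in H^1$. They do not change when $U(-t)$ is applied to both $u$ and $w$. We may therefore differentiate them by replacing $\partial_tu$ with $iWu$ and $\partial_tw$ with $iWw+Bu$. (Ozawa \cite{Oz} uses the same device for conservation laws.) The two resulting inequalities are those of \cite{FL,CHKL,CHHO}.

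\begin{lemma}\label{vir1}
$\frac d{dt}\langle u,Au\rangle\le2\alpha E(\varphi)$.
\end{lemma}

\begin{proof}
We have $p(iWu)=iWpu+(\nabla W)u$, and the two terms containing $iW$ cancel. Hence
$$
\tfrac d{dt}\langle u,Au\rangle=\langle Bu,pu\rangle+\int(x\cdot\nabla W)|u|^2\,dx .
$$
The first term is at most $2\alpha K(u)$. As $\nabla\Phi$ is odd, the second equals
$$
\frac12\iint(x-y)\cdot\nabla\Phi(x-y)\,|u(x)|^2|u(y)|^2\,dx\,dy,
$$
which is at most $2\alpha V(u)$ by \eqref{Phi}.
\end{proof}

\begin{lemma}\label{vir2}
$\frac d{dt}\langle u,Mu\rangle\le2\alpha\big(\langle u,Au\rangle+C\|\varphi\|_{L^2}^4\big)$.
\end{lemma}

\begin{proof}
Since $D_m^{2-\alpha}B=\alpha p$,
$$
\tfrac d{dt}\langle u,Mu\rangle=2\re\langle D_m^{2-\alpha}w,Bu+iWw\rangle=2\alpha\langle u,Au\rangle-2\im\langle D_m^{2-\alpha}w,Ww\rangle .
$$
Lemma \ref{comm} below and the conservation of mass bound the last term.
\end{proof}

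Integrating the two lemmas gives \eqref{parabola}. Its right side is negative for $t>r_m$, so $T^*\le r_m$. The norm diverges by Proposition \ref{local}. It remains to prove Lemma \ref{comm} and Proposition \ref{moment}.

\subsection{The commutator estimate}

\begin{lemma}\label{comm}
Let $u\in H^\alpha$ be radial with $w=xu\in H^1$, and let $W=\Phi*|u|^2$. Then, uniformly in $m\ge0$,
$$
|\im\langle D_m^{2-\alpha}w,Ww\rangle|\lesssim\|u\|_{L^2}^4 .
$$
\end{lemma}

\begin{proof}
If $\vartheta$ is the angle between $x$ and $y$, then $|x-y|\ge|x|\sin\vartheta$. As $u$ is radial, \eqref{Phi} and polar coordinates give
$$
|\nabla W(x)|\lesssim\frac{\|u\|_{L^2}^2}{|x|^{\alpha+1}}\int_0^\pi(\sin\vartheta)^{n-3-\alpha}\,d\vartheta .
$$
The integral is finite because $\alpha<2\le n-2$. As $W$ is radial too, for $0<|x|\le|y|$ we get
$$
|W(x)-W(y)|\lesssim\|u\|_{L^2}^2\,|x|^{1-\alpha}\int_{|x|}^{|y|}\frac{d\rho}{\rho^2}=\|u\|_{L^2}^2\,|x|^{1-\alpha}\,\frac{|y|-|x|}{|x||y|}.
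$$
This proves \eqref{key}.

Let $a=1-\alpha/2\in(0,\frac12)$, and let $g_\tau(x)=(4\pi\tau)^{-n/2}e^{-|x|^2/4\tau}$. The identity $z^a=c_a\int_0^\infty(1-e^{-\tau z})\tau^{-1-a}d\tau$, with $z=m^2+|\xi|^2$, gives
$$
D_m^{2-\alpha}w=c_a\int_0^\infty\big(w-e^{-\tau m^2}g_\tau*w\big)\frac{d\tau}{\tau^{1+a}} .
$$
The integral converges in $L^2$, since $w\in H^1$ and $a<\frac12$. The number $\langle w,Ww\rangle$ is real, and exchanging $x$ and $y$ on the set $|x|>|y|$ shows that
$$
\im\langle g_\tau*w,Ww\rangle=\iint_{|x|\le|y|}g_\tau(x-y)\,(x\cdot y)\big(W(x)-W(y)\big)\im\big(u(x)\overline{u(y)}\big)\,dx\,dy .
$$
Now take absolute values, and use $e^{-\tau m^2}\le1$ and $\int_0^\infty g_\tau(x)\tau^{-1-a}d\tau=c|x|^{-n-2+\alpha}$. By \eqref{key},
$$
|\im\langle D_m^{2-\alpha}w,Ww\rangle|\lesssim\|u\|_{L^2}^2\iint\frac{|u(x)||u(y)|}{|x|^{\alpha-1}|x-y|^{n-(\alpha-1)}}\,dx\,dy .
$$
The lemma follows from \eqref{hardy} with $\beta=\alpha-1$.
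\end{proof}

The decay of $\nabla W$ used here is already in \cite{CHKL,CHHO}, where it is quoted from a weighted convolution estimate. Writing a commutator through the kernel of a fractional derivative is also a known technique; see \cite{CHKL,DA}.

\subsection{Propagation of the moment}

Let $X=\{f\in H^\alpha:xf\in H^1\}$, with the norm $\|f\|_{H^\alpha}+\|xf\|_{H^1}$. The data in Theorem \ref{blow} belong to $X$.

\begin{proposition}\label{moment}
If $\varphi\in X$, then $u\in C([0,T^*);X)$. The functions $U(-t)u$ and $U(-t)w$ are $C^1$ in $H^1$ and satisfy \eqref{deriv}.
\end{proposition}

\begin{proof}
The symbol of $B$ is $\nabla_\xi(m^2+|\xi|^2)^{\alpha/2}$, and its modulus is at most $\alpha|\xi|^{\alpha-1}$. Hence $B:H^\alpha\to H^1$ is bounded, and the Fourier transform gives
\begin{equation}\label{xU}
xU(t)=U(t)(x+tB).
\end{equation}
So $U(t)$ is a strongly continuous group on $X$, of norm at most $1+C|t|$.

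We have $xN(f_1,f_2,f_3)=N(f_1,f_2,xf_3)$ and $\|f\|_*\lesssim\|f\|_{H^1}$. By Lemma \ref{tri} with $s=\alpha$ and $s=1$, $N$ is bounded on $X$, and $\|F(u)\|_X\lesssim\|u\|_{H^1}^2\|u\|_X$. Thus \eqref{int} has a maximal solution in $X$, which agrees with $u$ by uniqueness. By Gronwall's inequality its $X$ norm cannot diverge before $T^*$.

Finally, $v=U(-t)u$ is $C^1$ in $X$, with $v'=U(-t)(iWu)$. By \eqref{xU}, $U(-t)w=(x+tB)v$. This function is $C^1$ in $H^1$, and its derivative is $Bv+(x+tB)v'=U(-t)(Bu+iWw)$.
\end{proof}

This completes the proof of Theorem \ref{blow}.

\begin{remark}
The bound $T^*\le r_m$ extends to all radial $\varphi\in H^{\alpha/2}$ with $x\varphi\in H^{1-\alpha/2}$ and $E(\varphi)<0$. Indeed, truncation and mollification approximate $\varphi$ in these two norms by radial functions in $C_c^\infty$. The coefficients in \eqref{parabola} converge, if $\langle x\varphi,p\varphi\rangle$ is read as the pairing of $H^{1-\alpha/2}$ with $H^{\alpha/2-1}$. The claim follows because $T^*$ is lower semicontinuous on $H^{\alpha/2}$.
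\end{remark}

\end{document}
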